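\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\playerA}{\textsf{Player~A}}
\newcommand{\playerB}{\textsf{Player~B}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\convh}{\mathsf{CH}}
\newcommand{\sem}[1]{[\![ #1 ]\!]}
\newcommand{\R}{\mathbb{R}}

\title{Safety Minkowski Games are Undecidable in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Roux, Pauly and Raskin proved that safety Minkowski games are undecidable,
using a large dimension and a safe set that is not closed. They asked what
happens in small dimension, and what happens for closed polytopes.

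We answer both questions with a dichotomy. For every closed rational convex
polytope of dimension at least two, there is a fixed one-sided game with this
safe set, whose moves are closed line segments, and whose set of rational
winning positions is $\Pi^0_1$-complete. In dimension at most one the games are
decidable. It is also undecidable whether a game in the plane has any winning
position.
\end{abstract}

\section{Introduction}

\paragraph{Safety Minkowski games}
A \emph{safety Minkowski game} \cite{LPR} is given by two finite families $\MA$
and $\MB$ of subsets of $\R^d$, called \emph{moves}, a set
$\Safe\subseteq\R^d$, and an initial position $v_0\in\Safe$. In every round,
\playerA{} names some $A\in\MA$ and \playerB{} adds a vector of $A$ to the
current position. Then \playerB{} names some $B\in\MB$ and \playerA{} adds a
vector of $B$. \playerA{} wins if the position never leaves $\Safe$. The game
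is \emph{one-sided} if $\MB=\{\{0\}\}$. It then describes a controller with
finitely many imprecise actions.

Le Roux, Pauly and Raskin \cite[Section~7]{LPR} constructed a one-sided game
with rational polytopes whose winner, as a function of $v_0$, is undecidable.
Its dimension is $|Q|+5$, where $Q$ is the set of states of a two-counter
machine with an undecidable halting problem. Its safe set is not closed, and
the construction relies on this: \playerB{} is made to choose one exact value
because she loses when a certain disequality holds. In \cite[Section~9]{LPR}
they ask whether the problem is decidable in small dimension, and whether it is
decidable when all polytopes are closed. We know of no later progress on either
question.

\paragraph{Results}
We show that undecidability holds under both restrictions at once, and we
locate the exact threshold (Theorem~\ref{thm:main}). Let $\Safe$ be \emph{any}
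closed rational polytope of dimension at least two, for instance a triangle or
the unit square. Then there is a finite family of closed rational segments such
that deciding the winner of the one-sided game, given $v_0$, is
$\Pi^0_1$-complete. If $\Safe$ has dimension at most one, then even two-sided
games are decidable. The dimension of the moves is optimal too: when all moves
are rational points, only finitely many safe positions are reachable.

For every closed rational polygon $\Safe$, it is moreover $\Pi^0_1$-complete to
decide, given the moves, whether \playerA{} wins from \emph{some} position
(Theorem~\ref{thm:empty}). By contrast, deciding whether he wins from
\emph{every} position is in \textrm{coNP} \cite[Section~8]{LPR}. Lastly, a short
independent argument answers the remaining question of \cite[Section~9]{LPR}:
boundedness games are $\mathrm{W}[2]$-hard with the dimension as parameter
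(Proposition~\ref{prop:param}).

There are two obstacles to overcome. First, in a closed game the losing region
is open, so \playerB{} cannot be held to exact values. We store both counters
in one real number, and we let the game itself generate a family of shrinking
tolerance intervals that keeps her errors from accumulating. Second, the plane
has no spare coordinates for control states, and every move is on offer at
every position. We therefore use long moves that only just fit into a corner of
$\Safe$, so that choosing a wrong one loses immediately.

\paragraph{Motivations and related works}
The winning region of a one-sided game is the largest robust controlled
invariant subset of $\Safe$ for a system that merely adds up its disturbed
inputs. Our results show that this set has undecidable membership already for
two variables and closed convex constraints. The fixed step length matters. In
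bounded-rate multi-mode systems the controller may choose arbitrarily short
steps, and safety for closed polytopes is then decidable, in polynomial time
for two variables \cite{AFMT}.

Other models are known to be undecidable in dimension two, such as piecewise
affine maps \cite{KCG} and robot games \cite{NPR}. The former can rescale the
position and the latter have an unbounded arena, and neither feature is
available here. Encoding counters by negative powers is standard and is used in
\cite{LPR}. That undecidability can survive the passage to open constraints was
shown for hybrid automata by Henzinger and Raskin \cite{HR}. Our auxiliary
systems resemble the equations over sets of integers of Je\.z and Okhotin
\cite{JO}, whose least solutions are the recursively enumerable sets. Our
unknowns, however, are bounded open sets of reals, and we do not use their
results.

\paragraph{Structure of the paper}
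Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:strip} introduces
strip systems and shows that they simulate two-counter machines.
Section~\ref{sec:real} realizes every strip system as a game in an arbitrary
polygon. Section~\ref{sec:safety} derives the results on safety, and
Section~\ref{sec:bound} treats boundedness. Section~\ref{sec:open} lists some
open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Polytopes and forms}
Polytopes are bounded and convex. A \emph{polygon} is a two-dimensional
polytope in $\R^2$. We write $\convh$ for the convex hull and $+$ for the
Minkowski sum. A \emph{form} is a non-zero rational linear map $\R^2\to\R$, and
$x,y$ are the coordinate forms. We freely use that first-order linear
arithmetic over the reals, with rational coefficients, is decidable.
Completeness for $\Pi^0_1$ refers to many-one reductions.

\paragraph{The winning region}
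Consider a one-sided game $\langle\MA,\Safe\rangle$. At a position $z$, the
move $A$ \emph{leads to} the set $z+A$, and it is \emph{safe} if
$z+A\subseteq\Safe$. A set $I\subseteq\Safe$ is \emph{invariant} if at every
$z\in I$ some move leads to a subset of $I$. The set $W$ of positions from
which \playerA{} wins is the largest invariant set. The following lemma is the
fixed point iteration of \cite[Section~6]{LPR}.

\begin{lemma}\label{lem:upper}
For one-sided games given by closed rational polytopes, the properties
$v_0\in W$ (for rational $v_0$) and $W\neq\emptyset$ are $\Pi^0_1$.
\end{lemma}
\begin{proof}
Let $S_0:=\Safe$ and
$S_{n+1}:=\{z\in\Safe\mid\exists A\in\MA,\ z+A\subseteq S_n\}$. These sets are
compact, decreasing, and effectively definable in linear arithmetic. Each of
them contains $W$. At a point of $\bigcap_nS_n$, one of the finitely many moves
works for infinitely many $n$. So the intersection is invariant and equals $W$.
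By compactness it is non-empty iff every $S_n$ is.
\end{proof}

\paragraph{Two-counter machines}
A two-counter machine has finitely many states, including a halting state
$q_h$, and finitely many transitions $(q,\mathit{op},q')$. Its configurations
are triples $(q,a,b)$ with $a,b\in\mathbb{N}$. An operation $\mathit{op}$
concerns one of the two counters. It is an increment, a decrement (enabled only
if the counter is positive), or a zero test (enabled only if the counter is
zero). A configuration is \emph{halting} if some computation from it reaches
$q_h$.

\begin{theorem}[Minsky \cite{Minsky}]\label{thm:minsky}
For every recursively enumerable $E\subseteq\mathbb{N}$ there is a two-counter
machine with a state $q_0$ such that $(q_0,2^n,0)$ is halting iff $n\in E$.
\end{theorem}

\section{Auxiliary systems}\label{sec:strip}

We first isolate the operations that long segment moves can perform on losing
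regions: intersecting strips, and projecting the result along a direction.

\begin{definition}
A \emph{strip system} has finitely many variables $X$, each equipped with a
form $\ell_X$, and finitely many rules
\[ r:\qquad X\leftarrow C;\ Y_1,\dots,Y_k\qquad(k\geq0). \]
The variable $X$ is the \emph{head} of $r$, and the variables $Y_i$ are its
\emph{body}. The \emph{guard} $C$ is an open rational polygon. A valuation $V$
assigns a subset of $\R$ to every variable. The \emph{support} of $r$ under $V$
is
\[ P_r(V):=\{p\in C\mid \ell_{Y_i}(p)\in V(Y_i)\text{ for all }i\}. \]
We call $V$ a \emph{solution} if $\ell_X(P_r(V))\subseteq V(X)$ for every rule
$r$ and its head $X$.
\end{definition}

Let $V_0(X):=\emptyset$, and let $V_{n+1}(X)$ be the union of the sets
$\ell_X(P_r(V_n))$ over the rules $r$ with head $X$. These valuations increase,
and their union is the least solution. We write $\sem{X}$ for the value of $X$
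in it, and $P_r$ for the support of $r$ under it. All sets $\sem X$ are open.
The \emph{rank} of $t\in\sem X$ is the least $n$ with $t\in V_n(X)$.

Each variable is tied to a single form, and guards are open. In particular, no
single rule expresses an exact rescaling such as $X\supseteq 2Y$.

\subsection{Masks}

Let $\lambda:=1/10$. The \emph{windows} are the intervals
$(\frac12\lambda^m,\frac32\lambda^m)$ for $m\geq1$. Two points of the same
window differ by a factor less than $3$, and points of different windows by a
factor greater than $3$. For $s\in\{-\frac1{100},0,\frac1{100},3\}$ we define
the \emph{masks}
\[
J^-_s:=\bigcup_{m\geq1}\left(\tfrac12\lambda^m,\ \lambda^m+s\lambda^{2m}\right),
\qquad
J^+_s:=\bigcup_{m\geq1}\left(\lambda^m+s\lambda^{2m},\ \tfrac32\lambda^m\right).
\]
Each mask consists of one non-empty interval in each window.

\begin{proposition}\label{prop:masks}
Given a finite set $\mathcal F$ of forms, one can compute a strip system that
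has, for every mask $J$ and every $\ell\in\mathcal F$, a variable $J[\ell]$
with form $\ell$ and $\sem{J[\ell]}=J$.
\end{proposition}
\begin{proof}
We may assume that $\mathcal F$ contains $x$, $y$ and
$\ell_0:=\lambda^2x+\lambda(1-\lambda)y$. For a mask $J$, let $I_J$ be its
interval in the first window, and let $J_0$ be the mask with the same sign and
with $s=0$. We take the rules
\begin{align}
J[x]&\leftarrow I_J\times(0,1), \label{r:base}\\
J[\ell_0]&\leftarrow\{0<x<1,\ x/3<y<3x\};\ J[x],\ J_0[y]. \label{r:step}
\end{align}
For every ordered pair of linearly independent $\ell,\ell'\in\mathcal F$ we add
two fresh variables $J^\uparrow,J^\downarrow$ with form $\ell'$, and the
\emph{copy rules}
\begin{align*}
J^\uparrow&\leftarrow\{0<\ell<1,\ \ell<\ell'<\tfrac32\ell\};\ J[\ell],\\
J^\downarrow&\leftarrow\{0<\ell<1,\ \tfrac23\ell<\ell'<\ell\};\ J[\ell],\\
J[\ell']&\leftarrow\{0<\ell<1,\ 0<\ell'<1\};\ J^\uparrow,\ J^\downarrow.
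\end{align*}

A point of $J\times J_0$ satisfies the guard of (\ref{r:step}) iff its
coordinates lie in the same window. The form $\ell_0$ has positive
coefficients, and
\[
\ell_0(\kappa\lambda^m,\kappa\lambda^m)=\kappa\lambda^{m+1},\qquad
\ell_0(\lambda^m+s\lambda^{2m},\lambda^m)=\lambda^{m+1}+s\lambda^{2m+2}.
\]
Hence $\ell_0$ maps the product of the $m$-th intervals of $J$ and $J_0$
exactly onto the $(m+1)$-th interval of $J$.

Assign $J$ to each $J[\ell]$, the set $\bigcup_{t\in J}(t,\frac32t)$ to each
$J^\uparrow$, and the set $\bigcup_{t\in J}(\frac23t,t)$ to each
$J^\downarrow$. If $t$ lies in both unions, then $t_1<t<t_2$ for some
$t_1,t_2\in J$ with $t_2<\frac94t_1$. These two points lie in the same window,
so $t\in J$. Thus the assignment is a solution, and
$\sem{J[\ell]}\subseteq J$.

Conversely, let $t\in\sem{J[\ell]}$, and let $\ell'\in\mathcal F$ be
independent of $\ell$. The open set $\sem{J[\ell]}$ contains points just below
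and just above $t$, so the copy rules give $t\in\sem{J[\ell']}$. Two dependent
forms are both independent of $x$ or both independent of $y$. Therefore
$\sem{J[\ell]}$ does not depend on $\ell$. By (\ref{r:base}), (\ref{r:step})
and induction on $m$, simultaneously for all masks, it contains the $m$-th
interval of $J$ for every $m$.
\end{proof}

Our tolerance intervals are the components of
\[
T:=J^-_{1/100}\cap J^+_{-1/100}
=\bigcup_{m\geq1}\{t\mid |t-\lambda^m|<\lambda^{2m}/100\}.
\]
In the body of a rule, $T[\ell]$ abbreviates
$J^-_{1/100}[\ell],\,J^+_{-1/100}[\ell]$.

\subsection{Simulating two-counter machines}

With counter values $(a,b)$ we associate the numbers
\begin{equation}\label{eq:code}
c:=\lambda^{a+b+1},\quad g:=\lambda^{a+2b+2},\qquad\text{so that}\quad
g/c=\lambda^{b+1},\quad g/c^2=\lambda^{-a}.
\end{equation}
In particular $c^2\leq g\leq c/10$. The \emph{code} of $(a,b)$ is $c+g$.

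\begin{proposition}\label{prop:machine}
Given a two-counter machine, one can compute a strip system that has a variable
$X_q$ with form $x$ for every state $q$, such that for all configurations
$(q,a,b)$:
\begin{enumerate}
\item if $(q,a,b)$ is halting, then $c+g\in\sem{X_q}$;
\item if some $t\in\sem{X_q}$ satisfies $|t-(c+g)|\leq g/4$, then $(q,a,b)$ is
halting.
\end{enumerate}
\end{proposition}

The proof rests on the fact that splitting an approximate code into two
elements of $T$ recovers $c$ and $g$ with much higher accuracy.

\begin{lemma}\label{lem:decode}
Let $\sigma\in\{1,-1\}$, and let $u,v\in T$ satisfy $v<u/5$ and
$|(u+\sigma v)-(c+\sigma g)|\leq g/4$. Then $|u-c|<c^2/100$ and
$|v-g|<g^2/100$.
\end{lemma}
\begin{proof}
The number $u+\sigma v$ lies in $[\frac78c,\frac98c]$ and in
$(\frac45u,\frac65u)$. So $\frac{35}{48}c<u<\frac{45}{32}c$, and $u$ lies in
the window of $c$. As $u\in T$, we get $|u-c|<c^2/100$. Consequently
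$|v-g|\leq g/4+c^2/100<g/2$. So $v$ lies in the window of $g$, and $v\in T$
gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:machine}]
We start with the rule $X_{q_h}\leftarrow(0,1)^2$. Consider a transition
$e=(q,\mathit{op},q')$ that adds $(i,j)$ to the counters. It multiplies $c$ by
$\alpha:=\lambda^{i+j}\geq1/10$ and $g$ by $\beta:=\lambda^{i+2j}$. Define
forms $u,v,u',v'$ by
\[ x=u+v,\quad y=u-v,\qquad\qquad y=u'-v',\quad x=\alpha u'+\beta v'. \]
Both $(u,v)$ and $(u',v')$ are coordinate systems of the plane, as
$\alpha+\beta\neq0$. We add a variable $Y_e$ with form $y$ and the rules
\begin{align}
X_q&\leftarrow\{0<u<1,\ 0<v<u/5\};\ T[u],\ T[v],\ Y_e, \label{r:one}\\
Y_e&\leftarrow\{0<u'<1,\ 0<v'<u'/5\};\ T[u'],\ T[v'],\ X_{q'}. \label{r:two}
\end{align}
Unless $\mathit{op}$ is an increment, rule (\ref{r:one}) receives one more
condition:
\begin{center}
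\begin{tabular}{c|c|c}
 & zero test & decrement\\ \hline
counter $a$ & add $J_3^-[x]$ to the body & add $J_3^+[x]$ to the body\\
counter $b$ & add $v>u/20$ to the guard & add $v<u/20$ to the guard
\end{tabular}
\end{center}
Finally we include the system of Proposition~\ref{prop:masks} for all forms
that occur. No new rule has its head in that system, so its values are
unchanged.

{\bf Claim:} If $|u-c|<c^2/100$ and $|v-g|<g^2/100$, then the additional
condition holds iff $\mathit{op}$ is enabled at $(a,b)$.

By (\ref{eq:code}), $v/u>1/20$ if $b=0$, and $v/u<1/20$ if $b>0$. The number
$x=u+v$ lies in the window of $c$, and it is within $g/50$ of $c+g$. If $a=0$,
then $g=c^2$ and $x<c+3c^2$. If $a>0$, then $g\geq10c^2$ and $x>c+3c^2$. This
proves the claim.

For 1., we use induction on the length of a halting computation. Length $0$ is
covered by the first rule. Otherwise let $e$ be the first transition. By
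induction $\alpha c+\beta g\in\sem{X_{q'}}$. Rule (\ref{r:two}) at
$(u',v')=(c,g)$ gives $c-g\in\sem{Y_e}$. By the claim, rule (\ref{r:one}) at
$(u,v)=(c,g)$ then gives $c+g\in\sem{X_q}$.

For 2., we use induction on the rank of $t$. If $q=q_h$, there is nothing to
prove. Otherwise $t=u+v$ arises from rule (\ref{r:one}) for some transition
$e$, where $u-v\in\sem{Y_e}$ has smaller rank. By Lemma~\ref{lem:decode} and
the claim, $e$ is enabled, and $u-v$ is within $g/50$ of $c-g$. In turn,
$u-v=u'-v'$ arises from rule (\ref{r:two}), where
$t':=\alpha u'+\beta v'\in\sem{X_{q'}}$ has yet smaller rank. Let
$c'=\alpha c$ and $g'=\beta g$ be the numbers associated with the successor
configuration. Lemma~\ref{lem:decode} with $\sigma=-1$ yields
\[
|t'-(c'+g')|<\frac{\alpha c^2+\beta g^2}{100}
=\frac{c'^2/\alpha+gg'}{100}\leq\frac{10g'+g'}{100}<\frac{g'}4 .
\]
By induction the successor is halting, and hence so is $(q,a,b)$.
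\end{proof}

\section{Winning regions in the plane}\label{sec:real}

This section is devoted to the following result.

\begin{theorem}\label{thm:real}
Given a closed rational polygon $\Safe$, a strip system and one of its rules
$r^*$, one can compute a finite family $\MA$ of closed rational segments and an
invertible rational affine map $\varphi$ with the following property. For all
$p$ in the guard of $r^*$, we have $\varphi(p)\in\Safe$, and \playerA{} wins
$\langle\MA,\Safe\rangle$ from $\varphi(p)$ iff $p\notin P_{r^*}$.
\end{theorem}

Every variable will be a chord across one corner of $\Safe$, and every rule a
small cell on the chord of its head. Inside a cell, \playerA{} can only
challenge one of the conditions of the rule. This sends the play onto the chord
of the challenged variable, where \playerB{} may select a cell, that is, a rule
justifying the condition. Outside the cells, \playerA{} can stay safe forever.

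Several rational parameters below are taken ``small enough''. For any given
value, the required conditions can be checked in linear arithmetic, so suitable
values can be found by search.

\subsection{Defining the reduction}

\paragraph{Normalizing the polygon}
After a rational affine change of coordinates, $0$ is a vertex of $\Safe$, the
cone spanned by $\Safe$ is $K:=\{y\geq|x|\}$, and all other vertices satisfy
$y\geq2$. Thus $K\cap\{y\leq2\}\subseteq\Safe\subseteq K$. Choose a form $\psi$
that is positive on $K\setminus\{0\}$ and is maximized over $\Safe$ at a single
vertex $\xi$. Reflecting if necessary, we assume $x(\xi)\geq0$. Let
$D:=\convh\{0,\xi\}$.

\paragraph{Normalizing the system}
For every edge of every guard, choose a form that is constant on that edge, and
add a new variable with this form, called a \emph{seed}. Each seed is the head
of one new rule, with an empty body and with a guard specified later. Fix
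pairwise distinct rationals $x_r\in(-\frac12,0)$, one for each rule $r$,
including the seed rules.

Multiplying $\ell_X$ by a non-zero rational only rescales $\sem X$. An
invertible rational linear change of coordinates, applied to all forms and
guards, only transforms the supports by the same map. We choose coordinates in
which no form is a multiple of $x$, and then compress the $y$-axis. In this way
we obtain
\[ \ell_X=y-s_Xx\quad\text{with}\quad|s_X|\leq\eta\quad\text{for all }X, \]
where $\eta\in(0,1)$ is as small as we wish.

\paragraph{Chords}
Number the variables $1,2,\dots$. For the $i$-th variable $X$, let $\Lambda_X$
be the line $\ell_X=1+5\eta i$, and let $\Gamma_X:=\Lambda_X\cap K$. These
lines do not meet each other within $|x|\leq2$. For a rule $r$ with head $X$,
let the \emph{centre} $w_r$ be the point of $\Lambda_X$ with abscissa $x_r$.

As $\eta\to0$, each $\Gamma_X$ tends to $[-1,1]\times\{1\}$, and $w_r$ tends to
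$(x_r,1)$. We fix $\eta$ so small that the chords $\Gamma_X$ are pairwise
disjoint and lie below height $2$, their left ends have abscissa less than
$-\frac34$, and
\begin{equation}\label{eq:antichain}
w_{r'}-w_r\notin K\qquad\text{whenever }r\neq r'.
\end{equation}
A chord has one end on each boundary ray of $K$. So $\Gamma_X+z\subseteq K$
holds iff $z\in K$, and therefore $\Gamma_X+w_{r'}-w_r\not\subseteq K$ for
$r\neq r'$. Since $K$ is closed, this remains true when we shorten $\Gamma_X$
slightly at both ends, to a closed rational segment $G_X$. We do this so that
the left end still has abscissa less than $-\frac34$, and the centres on
$\Lambda_X$ stay in the relative interior of $G_X$. The segment $G_X$ lies in
the interior of $\Safe$.

It follows that for a small enough square $\Delta:=[-\rho,\rho]^2$, the
following hold for all $z\in\Delta$, all variables $X$ and all rules
$r\neq r'$.
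\begin{itemize}
\item[(G1)] $G_X+z\subseteq\Safe$.
\item[(G2)] $G_X+w_{r'}-w_r+z\not\subseteq\Safe$.
\item[(G3)] If $X$ is the head of $r$, then $G_X+z$ contains
$(\Lambda_X+z)\cap(w_r+\Delta)$. Otherwise $G_X+z$ is disjoint from
$w_r+\Delta$.
\item[(G4)] The squares $w_r+\Delta$ and $w_{r'}+\Delta$ are disjoint.
\item[(G5)] The square $w_r+\Delta$ is contained in $\Safe$ and is disjoint
from $D$.
\end{itemize}

\paragraph{Cells}
Let $o$ be a rational interior point of $\Safe$, and let $K_\xi$ be the cone
spanned by $\Safe-\xi$. Define
\[ R:=\{z\mid z+o\in K\ \text{ and }\ z+o-\xi\in K_\xi\}. \]
The form $\psi$ is positive on $K\setminus\{0\}$ and negative on
$K_\xi\setminus\{0\}$. So $K\cap K_\xi=\{0\}$, and $R$ is bounded. It is a
closed rational polygon with $0$ in its interior. Let $U$ be the interior of
$-\varepsilon R$, where $\varepsilon>0$ is so small that
$U\subseteq\frac15\Delta$. The \emph{cell} of a rule $r$ is $w_r+U$.

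We shrink the original system by a homothety until all its guards lie in $U$.
This does not affect the normalized forms. Every seed rule is given the guard
$U$.

\paragraph{Tests}
A \emph{test} is a pair $(Y,t)$ of a variable and a rational number. A point
$p$ \emph{passes} it under a valuation $V$ if $\ell_Y(p)+t\in V(Y)$. Seed rules
have no tests. An original rule with guard $C$ has the test $(Y,0)$ for each
$Y$ in its body, and two tests for each edge of $C$. To define these, let $Y$
be the seed of the edge. Write
\[ \ell_Y(C)=(\alpha,\beta)\ \subseteq\ \ell_Y(U)=(-\mu,\nu)=\sem Y. \]
The two tests are $(Y,-\mu-\alpha)$ and $(Y,\nu-\beta)$. Under the least
solution, $p$ passes both iff $\ell_Y(p)\in(\alpha,\beta)$. These conditions,
taken over all edges, say exactly that $p\in C$.

Consequently, we may redefine $P_r(V)$ as the set of $p\in U$ that pass all
tests of $r$ under $V$, without changing the least solution or the supports
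$P_r$. For the rest of this section, $P_r(V)$ and the iterates $V_n$ refer to
this definition.

Every test satisfies $|t|\leq\mu+\nu\leq\frac45\rho$ or $t=0$. So
$p+(0,t)\in\Delta$ for all $p\in U$. For each test $(Y,t)$ of a rule $r$, we
give \playerA{} the \emph{test move}
\[ A_{r,Y,t}:=G_Y+(0,t)-w_r. \]

\begin{lemma}\label{lem:test}
The move $A_{r,Y,t}$ is unsafe at every point of every cell other than that of
$r$. At $w_r+p$ with $p\in U$ it is safe. The set to which it then leads
contains a point $w_{r'}+p'$ with $p'\in U$ iff $r'$ has head $Y$ and
$\ell_Y(p')=\ell_Y(p)+t$.
\end{lemma}
\begin{proof}
Apply (G2), (G1) and (G3) with $z=p+(0,t)$, noting that
$\ell_Y(z)=\ell_Y(p)+t$.
\end{proof}

\paragraph{Resting moves}
Let $F$ be the compact set obtained from $\Safe$ by removing all cells. For
$\delta\in(0,1)$ let $D_\delta:=(1-\delta)D+\delta o$.

\begin{lemma}\label{lem:rest}
For all small enough rational $\delta>0$:
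\begin{enumerate}
\item $z+D_\delta\subseteq\Safe$ iff $z\in\delta R$;
\item $D_\delta+\delta R$ is disjoint from all cells;
\item $F$ is covered by finitely many rational translates of $\delta R$, each
of which is disjoint from all cells.
\end{enumerate}
\end{lemma}
\begin{proof}
The ends of $z+D_\delta$ are $z+\delta o$ and $\xi+z+\delta(o-\xi)$. They lie
in $K$ and $\xi+K_\xi$ respectively iff $z\in\delta R$. Both cones contain
$\Safe$, and they agree with it near $0$ and $\xi$ respectively. This gives 1.
Statement 2.\ follows from (G5), because $D_\delta+\delta R$ tends to $D$.

For 3., write $R=\{z\mid f_i(z)\leq1\text{ for all }i\}$, with one form $f_i$
per edge. Then $U=\{p\mid f_i(p)>-\varepsilon\text{ for all }i\}$. So the
complement of the cell of $r$ is the union of the closed rational half-planes
\[ H_i:=\{z\mid f_i(z-w_r)\leq-\varepsilon\}. \]
The half-plane $H_i$ has the same outer normal as the $i$-th edge of $R$. Hence
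for every $z\in H_i$, some rational translate of $\delta R$ lies in $H_i$ and
contains a neighbourhood of $z$ relative to $H_i$. Indeed, if $z$ is on the
boundary line, place the $i$-th edge on that line with $z$ in its relative
interior. Otherwise make $z$ an interior point of the translate, close to that
edge.

By (G4) we may assume that the distance between any two cells exceeds twice the
diameter of $\delta R$. Given $z\in F$, choose $r$ whose cell is nearest to
$z$. No translate of $\delta R$ containing $z$ meets any other cell. Take one
translate as above for each $i$ with $z\in H_i$. These translates avoid all
cells, and together they cover a neighbourhood of $z$ in $F$. Compactness of
$F$ completes the proof.
\end{proof}

We fix such a $\delta$ and such a cover, which can be found by enumeration. For
each member $\tau+\delta R$ of the cover, \playerA{} gets the \emph{resting
move} $D_\delta-\tau$. It is safe exactly at the points of $\tau+\delta R$. The
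family $\MA$ consists of the test moves and the resting moves.

\subsection{Correctness of the reduction}

Let $L:=\bigcup_r(w_r+P_r)$. We show that $W=\Safe\setminus L$.

\begin{lemma}\label{lem:win}
The set $\Safe\setminus L$ is invariant.
\end{lemma}
\begin{proof}
At a point of $F$ some resting move is safe. It leads into
$D_\delta+\delta R$, which is disjoint from $L$.

Every other point of $\Safe\setminus L$ is $w_r+p$ with $p\in U\setminus P_r$.
Then $r$ has a test $(Y,t)$ with $\ell_Y(p)+t\notin\sem Y$. By
Lemma~\ref{lem:test} the move $A_{r,Y,t}$ is safe. If it led to a point
$w_{r'}+p'$ with $p'\in P_{r'}$, then $r'$ would have head $Y$, and
$\ell_Y(p)+t=\ell_Y(p')\in\sem Y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lose}
The sets $L$ and $W$ are disjoint.
\end{lemma}
\begin{proof}
Otherwise, take the least $n$ such that $w_r+p\in W$ for some $r$ and some
$p\in P_r(V_n)$. At this point some move leads into $W$. Resting moves and the
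test moves of other rules are unsafe there, so the move is some $A_{r,Y,t}$. As
$p$ passes the test under $V_n$, we have $\ell_Y(p)+t\in V_n(Y)$. Thus
$n\geq1$, and $\ell_Y(p)+t=\ell_Y(p')$ for some rule $r'$ with head $Y$ and
some $p'\in P_{r'}(V_{n-1})$. By Lemma~\ref{lem:test}, $w_{r'}+p'\in W$. This
contradicts the minimality of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemmas~\ref{lem:win} and~\ref{lem:lose}, (G4) and (G5), the map
$p\mapsto w_{r^*}+p$ has the required property in the normalized coordinates.
Undoing the changes of coordinates gives $\MA$ and $\varphi$.
\end{proof}

\section{Computational complexity of the safety problems}\label{sec:safety}

\begin{theorem}\label{thm:main}
Let $\Safe\subseteq\R^d$ be a closed rational polytope.
\begin{enumerate}
\item If $\dim\Safe\geq2$, there is a finite family $\MA$ of closed rational
segments such that the set of rational $v_0\in\Safe$ from which \playerA{} wins
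the one-sided game $\langle\MA,\Safe\rangle$ is $\Pi^0_1$-complete.
\item If $\dim\Safe\leq1$, the winner of $\langle\MA,\MB,\Safe,v_0\rangle$ can
be computed from $\Safe$, a rational $v_0$, and finite families $\MA,\MB$ of
rational polytopes.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Membership in $\Pi^0_1$ is Lemma~\ref{lem:upper}. If we start in a
two-dimensional face of $\Safe$ and use only moves parallel to it, then the
play stays in the plane of that face. So we may assume that $\Safe$ is a
polygon.

Take the machine of Theorem~\ref{thm:minsky} for a $\Sigma^0_1$-complete set
$E$, and its system from Proposition~\ref{prop:machine}. Add a rule
$r^*:Z\leftarrow(0,1)^2;\,X_{q_0}$ with a fresh head $Z$ of form $x$, and apply
Theorem~\ref{thm:real}. Let $t_n\in(0,1)$ be the code of $(2^n,0)$. Then
\playerA{} wins from $\varphi(t_n,\frac12)$ iff $t_n\notin\sem{X_{q_0}}$, that
is, iff $n\notin E$.

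2. This is the usual region argument; compare the remark on rectangular games
in \cite[Section~7]{LPR}. Let $\Lambda$ be a rational line through $0$ with
$\Safe\subseteq v_0+\Lambda$. We may discard the moves in $\MA$ that are not
contained in $\Lambda$, and intersect those in $\MB$ with $\Lambda$, since
leaving $v_0+\Lambda$ loses for \playerA. So we may assume that $d=1$ and,
after scaling, that all endpoints are integers.

Call a set \emph{regular} if it is a union of integers and of intervals
$(k,k+1)$ with $k\in\mathbb Z$. Regular sets are closed under Boolean
operations and under Minkowski sums with intervals with integer endpoints.
Hence the monotone operator
\[
X\mapsto\{z\in\Safe\mid\exists A\in\MA\ \forall a\in A:\ z+a\in\Safe\ \wedge\
\forall B\in\MB\ \exists b\in B:\ z+a+b\in X\}
\]
preserves regularity. As $\Safe$ has only finitely many regular subsets, the
iteration from $\Safe$ stabilizes. It does so at the greatest fixed point,
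which is the winning region.
\end{proof}

In the games above \playerA{} always wins from somewhere, thanks to the resting
moves. We can make even this depend on the machine, by placing one cell across
the segment $D$.

\begin{theorem}\label{thm:empty}
Let $\Safe$ be a closed rational polygon. Given a finite family $\MA$ of closed
rational segments, it is $\Pi^0_1$-complete to decide whether \playerA{} wins
$\langle\MA,\Safe\rangle$ from some position.
\end{theorem}
\begin{proof}
Membership is Lemma~\ref{lem:upper}. For hardness, take $E$ and the machine as
before. Given $n$, let $c,g$ be the numbers associated with $(2^n,0)$. Extend
the system of Proposition~\ref{prop:machine} by fresh variables $Z,Z'$ with
form $y$ and by the rules
\[
Z\leftarrow(c+\tfrac34g,\ c+\tfrac54g)\times(-1,1);\ X_{q_0},
\qquad\quad r^*:\ Z'\leftarrow(-1,1)^2;\ Z.
\]
If $n\notin E$, then $P_{r^*}=\emptyset$. If $n\in E$, then $P_{r^*}$ is the
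whole guard $C^*$ of $r^*$, which is a neighbourhood of $0$.

We repeat the construction of Section~\ref{sec:real} with two changes. First,
$w_{r^*}$ is now the point where $\Lambda_{Z'}$ meets $D$. Its abscissa is
non-negative, so (\ref{eq:antichain}) still holds for small $\eta$. No test
involves $Z'$, so the segment $G_{Z'}$ is not needed. Conditions (G1)--(G4)
hold for all other variables and all rules. Condition (G5) and
Lemma~\ref{lem:rest}(2) fail only for the cell of $r^*$.
Lemma~\ref{lem:test}, the other parts of Lemma~\ref{lem:rest}, and
Lemma~\ref{lem:lose} do not use them. Second, we take $\delta$ so small that
$z+D_\delta$ meets $w_{r^*}+C^*$ for every $z\in\delta R$, where $C^*$ is taken
in the normalized coordinates.

If $n\notin E$, then $D_\delta+\delta R$ is still disjoint from $L$. So
Lemma~\ref{lem:win} holds, and $0\in W$.

If $n\in E$, then every safe use of a resting move leads to a set that meets
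$L$. By Lemma~\ref{lem:lose}, at each point of $W$ it is therefore a test move
that leads into $W$. But every test move contains a vector with abscissa less
than $-\frac34+\frac12=-\frac14$. So for every point of $W$ there is another
one at least $\frac14$ further to the left. Since $W$ is bounded, it is empty.
\end{proof}

\section{Parameterized complexity of the boundedness problem}\label{sec:bound}

In a one-sided \emph{boundedness} game there is no safe set, and \playerA{}
wins if the sequence of positions is bounded. Deciding the winner for rational
polytopes is \textrm{coNP}-complete, and it takes polynomial time in every
fixed dimension \cite[Section~5]{LPR}. The next result shows that it is not
fixed-parameter tractable unless $\mathrm{FPT}=\mathrm W[2]$. The proof uses
the familiar device of reserving one coordinate plane for each choice, as in
\cite{CGKMR}.

\begin{proposition}\label{prop:param}
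For moves given as convex hulls of finite sets of rational vectors, deciding
whether \playerB{} wins a one-sided boundedness game is $\mathrm W[2]$-hard,
parameterized by the dimension.
\end{proposition}
\begin{proof}
By \cite[Section~4]{LPR}, \playerB{} wins iff she can select one vector from
each move so that $0$ is not in the convex hull of the selection. Equivalently,
there is a vector $u$ such that every move contains some $a$ with
$\langle a,u\rangle>0$.

We reduce from the $\mathrm W[2]$-complete problem of deciding whether a graph
on $\{1,\dots,n\}$ has a dominating set of size at most $k$ \cite{DF}. Write
$u=(t,x_1,y_1,\dots,x_k,y_k)\in\R^{2k+1}$. For $i\leq k$ and $j\leq n$ define
$a_{ij}$ by $\langle a_{ij},u\rangle=(\frac12-j^2)t+2jx_i-y_i$. The moves are
$\convh\{-a_{ij},-a_{ij'}\}$ for all $i$ and $j\neq j'$, and
$\convh\{a_{ij}\mid i\leq k,\ j\in N\}$ for every closed neighbourhood $N$ of a
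vertex.

If $m_1,\dots,m_k$ dominate the graph, take $t=1$ and
$(x_i,y_i)=(m_i,m_i^2)$. Then $\langle a_{ij},u\rangle=\frac12-(j-m_i)^2$, so
$u$ is as required. Conversely, let $u$ be as required. By the moves of the
first kind, for each $i$ at most one $j$ has $\langle a_{ij},u\rangle>0$. By
the moves of the second kind, these at most $k$ vertices dominate the graph.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:main} settles decidability in every dimension, but the
procedure for dimension one takes exponential time when numbers are written in
binary. What is the exact complexity there?

Our undecidable games use many segments with many different slopes, whereas
games built from axis-parallel rectangles are decidable
\cite[Section~7]{LPR}. How few moves, and how few directions, suffice for
undecidability in the plane? In particular, is the problem decidable when all
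edges are horizontal, vertical or diagonal?

\end{document}
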